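\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{Blow-ups of trees and zero Tur\'an density in a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conlon proved that graphs with a partite representation have zero Tur\'an density in a hypercube. Axenovich showed that it suffices for each block to have such a representation, and deduced that the converse of Conlon's theorem is false. We give a short proof of both of her results. A partite representation places a graph in a blow-up of a star, and we replace the star by any tree whose edges have distinct directions. The resulting class of graphs is closed under gluing at a vertex. One greedy count, followed by Erd\H{o}s's theorem on complete partite hypergraphs, shows that all its members have zero Tur\'an density.
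\end{abstract}

\section{Introduction}

The {\it hypercube} $Q_X$ on a finite ground set $X$ has the subsets of $X$ as vertices. Two vertices are adjacent if their symmetric difference is a singleton $\{i\}$, and $i$ is then the {\it direction} of the edge. We write $Q_n$ when $X=[n]=\{1,\ldots,n\}$, and we abbreviate small sets, writing $12$ for $\{1,2\}$. Subgraphs of hypercubes are called {\it cubical}. The number of edges of a graph $G$ is $\|G\|$, so $\|Q_n\|=n2^{n-1}$. The {\it blocks} of a graph are its bridges and its maximal $2$-connected subgraphs.

Let $\ex(Q_n,H)$ be the maximum of $\|G\|$ over all $G\subseteq Q_n$ containing no copy of $H$. We say that $H$ has {\it zero Tur\'an density in a hypercube} if $\ex(Q_n,H)=o(\|Q_n\|)$. Among even cycles, the exceptions to this property are $C_4$, $C_6$ and $C_{10}$, see \cite{chung, C, GM}. For other families of graphs, see \cite{AMW}.

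A {\it $k$-partite representation} of $H$ is a copy of $H$ in a hypercube, with all vertices of size $k$ or $k-1$, together with pairwise disjoint sets $U_1,\ldots,U_k$ such that every vertex of size $k$ consists of one element from each $U_i$. A {\it partite representation} is a $k$-partite representation for some $k$. Conlon \cite{C} proved that a graph with a partite representation has zero Tur\'an density, and conjectured that the converse fails.

Axenovich \cite{A} confirmed this with the following graphs. The {\it theta graph} $\Theta(q)$ consists of two {\it main poles} joined by $q$ internally disjoint paths of length four, its {\it legs}. The graph $H(q)$ is formed by two copies of $\Theta(q)$ with a single common vertex, which is a main pole in one copy and a neighbour of a main pole in the other. The purpose of this note is a short proof of her two theorems.

\begin{theorem}[Axenovich \cite{A}]\label{block}
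If each block of a graph $H$ has a partite representation, then $H$ has zero Tur\'an density in a hypercube.
\end{theorem}

\begin{theorem}[Axenovich \cite{A}]\label{main}
Let $q\geq 3$. Then $H(q)$ is a cubical graph of zero Tur\'an density in a hypercube, and it has no partite representation.
\end{theorem}

The proof in \cite{A} passes to a dense layer near the middle of $Q_n$ and proves a two-sided version of Conlon's theorem there. It then finds the blocks in the host graph one after another, using a random colouring and spare copies of a block to prevent overlaps. We instead join the blocks before looking at the host graph, and then find all of $H$ at once. No layer has to be chosen, the two sides of $H$ need not be distinguished, and overlaps cannot occur. The only result we quote is the theorem of Erd\H{o}s \cite{E64} that is also used in \cite{A, C}. In particular, we do not assume Conlon's theorem.

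Several ingredients come from earlier work. Lemma \ref{count} extends Conlon's argument \cite{C}, which counts stars, fixes a base point by averaging, and applies Erd\H{o}s's theorem. The embedding in Lemma \ref{glue} is the one used in \cite{A} to glue two partite representations at a vertex of size $k$, in a lemma credited there to Marquardt. Also due to Marquardt is the fact that $H(3)$ has no partite representation, see \cite{A}. Zhu \cite{Z} has since developed a general framework for zero density results, based on series-parallel graphs. To our knowledge, duplicating coordinates is a basic operation there too, and we do not claim that our graphs lie outside that framework. Our contribution is the observation that replacing stars by trees makes the gluing immediate, at almost no cost in the counting.

\section{Proofs of main results}

We use Erd\H{o}s's theorem in the following form. It is the usual bound for complete $m$-partite $m$-uniform hypergraphs, applied to $F$ viewed as a hypergraph on $m$ disjoint copies of $[n]$.

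\begin{theorem}[Erd\H{o}s \cite{E64}]\label{box}
For all integers $m,t\geq1$ there is a constant $C$ such that every $F\subseteq[n]^m$ with $|F|\geq Cn^{m-1/t^{m-1}}$ contains a product $A_1\times\cdots\times A_m$ of sets of size $t$.
\end{theorem}

A {\it frame} is a tree $T\subseteq Q_I$, with $I\neq\emptyset$, that has exactly one edge of each direction $i\in I$. Let $A_i$, $i\in I$, be pairwise disjoint non-empty finite sets, called {\it parts}. A {\it selection} is a map $f$ on $I$ with $f(i)\in A_i$ for all $i$. It is injective, so $S\mapsto f(S)$ takes $T$ to a copy $f(T)$ in the hypercube on $\bigcup_i A_i$. The union of the trees $f(T)$ over all selections $f$ is a {\it blow-up} of $T$. We say that a graph has a {\it tree representation} if it is isomorphic to a subgraph of a blow-up of a frame.

For example, the star in $Q_k$ with centre $[k]$ and leaves $[k]\setminus\{i\}$, $i\in[k]$, is a frame. Its blow-up with parts $U_1,\ldots,U_k$ joins each set consisting of one element from each $U_i$ to all its subsets of size $k-1$. Hence {\it a block with a partite representation has a tree representation.}

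\begin{lemma}\label{count}
A graph with a tree representation has zero Tur\'an density in a hypercube.
\end{lemma}

\begin{proof}
Let $H$ lie in a blow-up of a frame $T\subseteq Q_m$. Enlarging the parts, we may assume that they all have size $t$. Fix $\gamma>0$, let $n$ be large, and let $G\subseteq Q_n$ have at least $2\gamma n2^n$ edges. Repeatedly delete vertices of degree less than $\gamma n$. At least $\gamma n2^n$ edges survive, so the remaining graph $G'$ has at least $\gamma2^n$ vertices, and its minimum degree is at least $\gamma n$.

For $z\subseteq[n]$ and an injection $f:[m]\to[n]$, call the pair $(z,f)$ {\it good} if $S\mapsto z\triangle f(S)$ embeds $T$ in $G$. We construct good pairs greedily. Send a fixed root $R$ of $T$ to any vertex $y$ of $G'$. Then grow the tree in $G'$ one edge at a time, in a fixed order, always using a direction not used before. There are at least $\gamma n-m\geq\gamma n/2$ choices for each edge. Let $f(i)$ be the direction chosen for the edge of $T$ of direction $i$. Then each vertex $S$ of $T$ is sent to $y\triangle f(R\triangle S)=z\triangle f(S)$, where $z=y\triangle f(R)$. Thus $(z,f)$ is good, and it determines all the choices made. So there are at least $\gamma2^n(\gamma n/2)^m$ good pairs.

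Consequently, some $z$ forms a good pair with at least $\gamma(\gamma/2)^mn^m$ injections $f$. Regard these as elements of $[n]^m$. By Theorem \ref{box}, they include a product $A_1\times\cdots\times A_m$ of sets of size $t$. The sets $A_i$ are pairwise disjoint, since every element of the product is an injection. Now $x\mapsto z\triangle x$ embeds the blow-up of $T$ with parts $A_1,\ldots,A_m$ in $G$. So $G$ contains a copy of $H$.
\end{proof}

\begin{lemma}\label{glue}
If $H_1$ and $H_2$ have tree representations and share exactly one vertex, then $H_1\cup H_2$ has a tree representation.
\end{lemma}

\begin{proof}
For $j=1,2$, take a copy $H_j'$ of $H_j$ in a blow-up of a frame $T_j\subseteq Q_{I_j}$, where $I_1\cap I_2=\emptyset$ and the two blow-ups have disjoint ground sets. The shared vertex appears in $H_j'$ as $v_j=f_j(S_j)$, for some vertex $S_j$ of $T_j$ and some selection $f_j$. Write $J+x$ for the graph obtained from $J$ by adding the elements of $x$ to every vertex, and put
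$$T=(T_1+S_2)\cup(T_2+S_1),\qquad H'=(H_1'+v_2)\cup(H_2'+v_1).$$
The two halves of $T$ meet only in $S_1\cup S_2$, so $T$ is a frame in $Q_{I_1\cup I_2}$. The two halves of $H'$ meet only in $v_1\cup v_2$, so $H'$ is a copy of $H_1\cup H_2$. Blow up $T$ using the parts of both given blow-ups. If $f$ is a selection for $T_1$, then $f\cup f_2$ is a selection for $T$, and $f(T_1)+v_2\subseteq(f\cup f_2)(T)$. Hence this blow-up contains $H_1'+v_2$. By symmetry it contains $H_2'+v_1$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
A single edge has a $1$-partite representation. So, adding bridges if necessary, we may assume that $H$ is connected and has an edge. Order its blocks so that each block after the first meets the union of the earlier ones in exactly one vertex. Every block has a tree representation, so $H$ has one by Lemma \ref{glue}. Now apply Lemma \ref{count}.
\end{proof}

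\begin{proof}[Proof of Theorem \ref{main}]
The paths $1,\,1j,\,j,\,2j,\,2$, for $3\leq j\leq q+2$, form a $2$-partite representation of $\Theta(q)$ with $U_1=\{1,2\}$ and $U_2=\{3,\ldots,q+2\}$. Both blocks of $H(q)$ are copies of $\Theta(q)$, so $H(q)$ has zero Tur\'an density by Theorem \ref{block}. In particular, it is cubical.

Suppose that $H(q)$ has a $k$-partite representation with sets $U_1,\ldots,U_k$. A main pole of one block is adjacent to a main pole of the other, so one of these two poles, say $x$, has size $k$. Consider a leg $x,x',w,y',y$ of the theta graph of which $x$ is a main pole. The distinct vertices $x,w,y$ have size $k$, so each has one element in every $U_i$. As $x'\neq y'$, we have $x'=w\setminus U_i$ and $y'=w\setminus U_j$ with $i\neq j$. Thus $x$ differs from $w$ precisely in $U_i$, and $y$ differs from $w$ precisely in $U_j$. It follows that $x$ and $y$ differ precisely in $U_i$ and $U_j$, so the pair $\{i,j\}$ is the same for all legs. Since $x'=x\setminus U_i$, there are at most two possibilities for $x'$. This contradicts $q\geq3$.
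\end{proof}

\noindent{\bf Conclusions~~} The argument gives two further facts, neither of which is needed above.

First, it gives a power saving. The proof of Lemma \ref{count} requires only that $\gamma n\geq2m$ and $\gamma(\gamma/2)^m\geq Cn^{-1/t^{m-1}}$. Hence the graphs in Theorems \ref{block} and \ref{main} satisfy $\ex(Q_n,H)=O(n^{1-\varepsilon}2^n)$ with $\varepsilon=1/((m+1)t^{m-1})$.

Second, it is asked in \cite{A} whether all blocks of a graph of zero Tur\'an density must have partite representations. Lemma \ref{count} shows that they need not. We claim no priority for this answer, which may also follow from \cite{Z}. Take the frame in $Q_4$ with edges $\{13,123\}$, $\{23,123\}$, $\{123,1234\}$, $\{124,1234\}$, and blow it up with parts $\{a_1,a_2\}$, $\{b_1,\ldots,b_q\}$, $\{c_1,c_2\}$, $\{d_1,\ldots,d_q\}$, where $q\geq 3$. In this blow-up, the legs
$$a_1c_1,\ a_1b_jc_1,\ b_jc_1,\ a_2b_jc_1,\ a_2c_1
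\quad\text{and}\quad
a_1b_1c_1,\ a_1b_1c_1d_j,\ a_1b_1d_j,\ a_1b_1c_2d_j,\ a_1b_1c_2,$$
for $j\in[q]$, form a copy of $H(q)$ with cut vertex $a_1b_1c_1$. The blow-up also contains the path
$$a_1b_1c_2,\ a_1c_2,\ a_1b_2c_2,\ a_1b_2c_2d_1,\ a_1b_2d_1,\ a_1b_2c_1d_1,\ a_1b_2c_1,$$
which meets this copy only in its ends and joins the two blocks while avoiding the cut vertex. Their union is $2$-connected and has zero Tur\'an density. It has no partite representation, because it contains $H(q)$.

\begin{thebibliography}{9}

\bibitem{A} M. Axenovich, A class of graphs of zero Tur\'an density in a hypercube, {\it Combin. Probab. Comput.} {\bf 33} (2024), 404--410; arXiv:2308.11366.

\bibitem{AMW} M. Axenovich, R. R. Martin and C. Winter, On graphs embeddable in a layer of a hypercube and their extremal numbers, {\it Ann. Comb.} {\bf 28} (2024), 1257--1283.

\bibitem{chung} F. Chung, Subgraphs of a hypercube containing no small even cycles, {\it J. Graph Theory} {\bf 16} (1992), 273--286.

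\bibitem{C} D. Conlon, An extremal theorem in the hypercube, {\it Electron. J. Combin.} {\bf 17} (2010), R111.

\bibitem{E64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, {\it Israel J. Math.} {\bf 2} (1964), 183--190.

\bibitem{GM} A. Grebennikov and J. P. Marciano, $C_{10}$ has positive Tur\'an density in the hypercube, {\it J. Graph Theory} {\bf 109} (2025); arXiv:2402.19409.

\bibitem{Z} D. G. Zhu, Series-parallel graphs and hypercube degeneracy, arXiv:2503.16404 (2025).

\end{thebibliography}

\end{document}
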